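\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{claim}[lem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{alg}{Algorithm}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
\newcommand{\err}{\operatorname{err}}
\newcommand{\rk}{\operatorname{rank}}

\title[Sharp bounds for root finding in nearest neighbor trees]{Sharp bounds for root finding in nearest neighbor trees: arbitrary distributions and metric information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a nearest neighbor tree, points of the $d$-dimensional torus arrive one at a time and each is joined to the closest earlier point. We ask how many vertices of the unlabeled tree must be listed to include the first one with probability $1-\e$. Write $L=\log(1/\e)$. For uniform points with known positions, Brandenberger, Marcussen, Mossel and Sudan showed that the answer is $\Theta(L/\log L)$ when $d=1$, and at most $\exp(L/\log L+d\log L)$ when $d\ge2$.

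For $d\geq 2$ we remove the uniformity assumption and determine the worst case. A set of size $\exp(O(\min\{\sqrt{dL},L\}))$ suffices for every point set in general position arriving in random order. This is optimal up to an absolute constant in the exponent, for all $d\ge2$ and all small $\e$. For $d=1$ we show that the answer is $(1+o(1))L/\log L$ for every atomless distribution. For uniform points on the circle, the same size is attained from the edge lengths alone, because these determine the embedding in the limit.
\end{abstract}

\maketitle

\section{Introduction}

A growing network is often observed only once, long after it was formed. \emph{Network archaeology} asks what such a snapshot says about the past, and in particular which vertex came first. Brandenberger, Marcussen, Mossel and Sudan \cite{BMMS} brought this question to geometric networks. They showed that the first vertex of a random nearest neighbor tree can be confined to a small set of candidates. Their main theorems assume that the points are uniformly distributed and that their positions are observed. We remove the first assumption in every dimension and, separately, the second in dimension one. In both cases we prove matching lower bounds.

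\subsection*{Random nearest neighbor model}
Let $\T^d$ be the unit torus with its Euclidean distance $|x-y|$. A finite set is \emph{generic} if its pairwise distances are distinct. Given an ordering $x_1,\dots,x_n$ of a generic set, the nearest neighbor tree $T_n$ joins each $x_t$, $t\ge2$, to the closest of $x_1,\dots,x_{t-1}$, its \emph{parent}. The \emph{root} is $x_1$.

In the \emph{random order model}, an arbitrary generic set $X$ is ordered uniformly at random. In the \emph{$\mu$-model}, the points are independent samples from a distribution $\mu$. We take $\mu$ to be \emph{diffuse}, meaning that every sphere has mass zero, so that samples are almost surely generic. For $d=1$ this says that $\mu$ has no atoms. Conditioning on the point set turns the $\mu$-model into the random order model. The model of \cite{BMMS} is the $\mu$-model with $\mu$ uniform.

\subsection*{Network archaeology and root finding}
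We use two of the formulations in \cite{BMMS}.

\begin{defn}
An \emph{embedded} root finding algorithm sees the tree and the positions of its vertices. A \emph{metric} one sees only the tree and its edge lengths. Neither sees the arrival order. The output is a \emph{confidence set} $H$ of vertices, which must satisfy
\begin{equation}\label{eq:success}
\liminf_{n\to\infty}\P\{x_1\in H\}\ge1-\e .
\end{equation}
Let $K(\mu,\e)$ be the least $K$ such that some embedded algorithm with $|H|\le K$ satisfies \eqref{eq:success} in the $\mu$-model. The algorithm may depend on $\mu$.
\end{defn}

Throughout, $L=\log(1/\e)$. For uniform points on the circle, \cite{BMMS} proves that $K(\mu,\e)=\Theta(L/\log L)$ and gives a metric algorithm with $|H|=O(1/\e)$. We find the leading constant and show that edge lengths suffice to attain it.

\begin{thm}\label{thm:one}
There is a function $K_1(\e)=(1+o(1))L/\log L$, as $\e\to0$, such that the following hold for all sufficiently small $\e$.
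\begin{enumerate}
\item[(a)] An $O(n\log n)$-time embedded algorithm returns at most $K_1(\e)$ vertices and includes the root with probability at least $1-\e$, for every generic $X\subset\T^1$ in random order.
\item[(b)] For uniform points on $\T^1$, an $O(n)$-time metric algorithm returns at most $K_1(\e)$ vertices and satisfies \eqref{eq:success}.
\item[(c)] For every $d\ge 1$ and every diffuse $\mu$ on $\T^d$ we have $(K(\mu,\e)+1)!\ge1/\e$, and hence $K(\mu,\e)\ge(1-o(1))L/\log L$.
\end{enumerate}
\end{thm}

For uniform points in a fixed dimension $d\ge2$, \cite{BMMS} proves the upper bound $\exp(L/\log L+d\log L)$ and a lower bound of order $L/(d\log L)$. We lower the upper bound, extend it to all generic point sets, and show that in this generality it cannot be improved.

\begin{thm}\label{thm:two}
There are absolute constants $c,C,\e_0>0$ such that the following hold for all $d\ge2$ and $\e<\e_0$, with $\Lambda=\min\{\sqrt{dL},L\}$.
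\begin{enumerate}
\item[(a)] An $O(dn^2)$-time embedded algorithm returns at most $e^{C\Lambda}$ vertices and includes the root with probability at least $1-\e$, for every generic $X\subset\T^d$ in random order.
\item[(b)] There is a distribution $\mu$ on $\T^d$ with a smooth positive density, depending on $\e$, such that $K(\mu,\e)\ge e^{c\Lambda}$.
\item[(c)] There is a diffuse distribution $\mu$ on $\T^d$, not depending on $\e$, such that $K(\mu,\e)\ge e^{c\sqrt L}$.
\end{enumerate}
\end{thm}

Thus the worst-case size jumps from $L/\log L$ on the circle to $\exp(\Theta(\sqrt L))$ in dimension two, and it becomes a power of $1/\e$ once $d$ is of order $L$. The construction for (c) also answers Question~3 of \cite{BMMS} in the negative (Corollary~\ref{cor:question}). The distributions in (b) and (c) are not uniform, and we do not determine the order of $K(\mu,\e)$ for uniform $\mu$ when $d\ge2$.

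\subsection{Challenges and proof ideas}
Our embedded algorithms follow the plan of \cite{BMMS}: discard the ``covered'' vertices, which cannot be the root, and search near long edges. For uniform points, the improved sizes come from a different choice of parameters in that plan. For general point sets, however, the length of an edge says nothing about its age. We replace lengths by ranks in the distance order.

The metric result needs a different idea. On the circle, the only missing information is which edges at a vertex point the same way. The length of an edge equals the limiting proportion of vertices lying under it, and these vertices form a union of branches. This gives one exact linear equation for each edge. The subset sums of the branch proportions at a vertex form a set of dimension at most $\log2<1$, and we deduce that the equations have no spurious solution.

For the lower bounds in Theorem~\ref{thm:two}, we count vertices whose path to the root can be reversed and moved to the front of the order without changing the tree. We build distributions for which a sample of size $e^{O(k)}$ has exponentially many such vertices at depth $O(k)$. Reversing a path costs only a factor $e^{-O(k^2)}$ in probability, which gives $\exp(c\sqrt L)$. To gain the factor $\sqrt d$ we need $e^{\Omega(d)}$ such children per vertex. We achieve this with a second tree of heavy clusters, which absorbs the points that would otherwise obstruct the reversal.

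\subsection{Related work}
Confidence sets for the root were introduced by Bubeck, Devroye and Lugosi \cite{BDL}. For uniform attachment, they proved a lower bound $\exp(c\sqrt L)$, and Addario-Berry, Fontaine, Khanfir, Langevin and T\^etu \cite{AFKLT} proved a matching upper bound. See \cite{Eve} for preferential attachment, and \cite{BS,DLM} for trees observed with additional random edges.

Penrose and Wade \cite{PW} used the self-similarity of the one-dimensional nearest neighbor tree to study its edge lengths, and we rely on the same self-similarity. Lichev and Mitsche \cite{LM} studied combinatorial properties of the tree on the torus. The cut points of Section~\ref{sec:metric} are the one-dimensional case of the frontier in nearest neighbor coloring \cite{Aldous,BBCS}. We also use the cone argument of Stone \cite{Stone}, and an embedding of a tree in the spirit of Assouad \cite{Assouad}. We prove the forms of these that we need.

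\subsection{Notation}
Logarithms are natural, and implied constants are absolute. Running times count arithmetic operations and comparisons. The \emph{depth} of a vertex is its graph distance from the root. For distinct $u,v\in X$, we write $\rk(u,v)=j$ if $v$ is the $j$th closest point to $u$ in $X\setminus\{u\}$. We let $\err(\mu,m,K)$ be the least probability of missing the root, over all rules that choose at most $K$ vertices from the embedded unlabeled tree $T_m$. The length of a word $w$ is $|w|$. We always assume $n\ge2$.

\subsection{Organization}
Section~\ref{sec:warm} introduces long edges defined by rank. Sections~\ref{sec:one} and~\ref{sec:metric} prove Theorem~\ref{thm:one}, and Section~\ref{sec:high} proves Theorem~\ref{thm:two}. Section~\ref{sec:open} lists open questions.

\section{Warm-up: Ranks in place of lengths}\label{sec:warm}

We work in the random order model. Fix $\alpha\le1/16$. Whenever an algorithm uses this parameter and $n\le1/\alpha$, it returns all vertices. So assume $n>1/\alpha$, and put $\ell=\lceil\alpha n\rceil\le2\alpha n$. An edge $uv$ is \emph{long} if both $\rk(u,v)$ and $\rk(v,u)$ exceed $\ell$. Let
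\[
N=\lceil\alpha^{-1}\log(2/(\alpha\e))\rceil .
\]

\begin{lem}\label{lem:long}
With probability at least $1-\e/2$, there are at most $N$ long edges.
\end{lem}

\begin{proof}
If the edge created by $x_t$ is long, then none of the $\ell$ points closest to $x_t$ arrived before it. This has probability at most $e^{-\alpha(t-1)}$. The sum over $t>N+1$ is at most $e^{-\alpha N}/\alpha\le\e/2$.
\end{proof}

\begin{lem}\label{lem:warm}
Take $\alpha=\e/16$ and return the endpoints of the long edges, truncated to $2N=O(L/\e)$ vertices. This set contains the root with probability at least $1-\e$.
\end{lem}

\begin{proof}
Each of $\rk(x_1,x_2)$ and $\rk(x_2,x_1)$ is uniform on $\{1,\dots,n-1\}$. So $x_1x_2$ fails to be long with probability at most $2\ell/(n-1)\le8\alpha=\e/2$. Now apply Lemma~\ref{lem:long}.
\end{proof}

\section{Sharp bounds for the confidence set size in 1D}\label{sec:one}

\subsection{Structural aspects of the tree on the circle}
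The \emph{arc} of an edge is the shorter open arc between its endpoints. A new point attaches to one of its two cyclic neighbors, and the arc of the new edge contains no earlier point.

As observed in \cite{BMMS}, the vertices lying in no arc form a path through the root. We call it the \emph{spine}. Indeed, at each time the spine occupies a closed arc containing all the vertices, whose complement we call the \emph{gap}. A point landing in the gap extends the spine at one end, and any other point lands in the arc of a spine edge.

Number the spine edges in order of creation. The \emph{weight} $w_i$ of the $i$th is one plus the number of points of $X$ in its arc. Let $G_i$ be the number of points of $X$ in the gap when the spine has $i-1$ edges. Then $G_1=n-1$ and $G_{i+1}=G_i-w_i$, and the weights sum to $n-1$. If $G_i>0$, the next spine vertex is uniform among the $G_i$ points in the gap. At most two of them give any prescribed weight, so
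\begin{equation}\label{eq:weight}
\P\{w_i=j\mid w_1,\dots,w_{i-1}\}\le2/G_i .
\end{equation}

\subsection{Algorithm and upper bound on the confidence set size}
Set
\[
h=\lceil L/\log^2L\rceil,\qquad \delta=\frac{(\e/2)^{1/h}}{8h},
\]
and let $k$ be the least positive integer with $(2+2\log(1/\delta))^k/k!\le\e/2$. Since $\log(1/\delta)=O(\log^2L)$, Stirling's formula gives
\[
K_1(\e):=k+2h+1=(1+o(1))L/\log L .
\]

\begin{alg}\label{alg:one}
Call a spine edge \emph{heavy} if its weight is at least $\delta n$. Return the spine vertices within graph distance $h$ of an endpoint of a heavy edge, truncated to $K_1(\e)$ vertices.
\end{alg}

\begin{proof}[Proof of Theorem~\ref{thm:one}(a)]
Let $\mathcal E_n$ be the event that one of the first $h$ spine edges is heavy and that no spine edge after the first $k$ is heavy.

\textsc{Confidence set size.} The first $k$ spine edges form a subpath. So on $\mathcal E_n$ no truncation occurs, and the root is returned.

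\textsc{Correctness.} We show that $\P(\mathcal E_n)\ge1-\e$. If the spine has fewer than $h$ edges, then one is heavy, because $n-1>h\delta n$. If $i\le h$ and no earlier edge is heavy, then $G_i\ge n-1-h\delta n\ge n/4$. By \eqref{eq:weight}, the first condition in $\mathcal E_n$ therefore fails with probability at most $(8\delta)^h\le\e/2$.

If the second condition fails, then $G_{k+1}\ge\delta n$. By \eqref{eq:weight} and $1/G_i\le1/G_{i+1}$, this has probability at most
\[
\sum_{n>g_2>\dots>g_{k+1}\ge\delta n}\ \prod_{i=2}^{k+1}\frac2{g_i}
\le\frac1{k!}\Big(\sum_{\delta n\le g<n}\frac2g\Big)^k
\le\frac{(2+2\log(1/\delta))^k}{k!}\le\frac\e2 .
\]

\textsc{Runtime.} After sorting the points, one sweep around the circle finds the spine and its weights.
\end{proof}

\subsection{Lower bound on the confidence set size}
As in \cite{BDL,BMMS}, it is enough to consider one finite sample size.

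\begin{lem}\label{lem:mono}
If $\err(\mu,m,K)>\e$ for some $m$, then $K(\mu,\e)>K$.
\end{lem}

\begin{proof}
Given the embedded unlabeled tree $T_m$ and $n\ge m$, we can sample $n-m$ further points, run a rule for $T_n$, and discard the new vertices from its output. Fixing the best value of the extra randomness gives $\err(\mu,m,K)\le\err(\mu,n,K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}(c)]
Let $m=K+1$ and condition on the point set. On its minimum spanning tree, a rule with $K$ outputs omits some vertex $x$. Order the points as Prim's algorithm adds them when started at $x$. The nearest neighbor tree of this ordering is the minimum spanning tree, so the rule fails on it. Hence $\err(\mu,m,K)\ge1/(K+1)!$, and Lemma~\ref{lem:mono} applies.
\end{proof}

\section{Metric root finding in 1D}\label{sec:metric}

In this section the points are uniform on $\T^1$, and $T_\infty=\bigcup_nT_n$. An edge $e$ has length $|e|$, and it leaves each endpoint on one of two \emph{sides}, denoted $+$ and $-$. We will recover which edges at a vertex share a side.

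\subsection{Structural information}
Let $r_j^\pm(v)$ be the distance from $v$ to its $j$th child on side $\pm$.

\begin{lem}\label{lem:decay}
Almost surely, $r_j^\pm(v)=e^{-2j+o(j)}$ as $j\to\infty$, for every $v$.
\end{lem}

\begin{proof}
Each time a point lands between $v$ and its cyclic neighbor on a given side, the spacing on that side is multiplied by an independent uniform variable $U\in(0,1)$. The point becomes a child of $v$ on that side exactly when $U<1/2$. Since $\E\log U=-1$, the claim follows from the strong law of large numbers.
\end{proof}

For an edge $e$ at $v$, consider the branch of $T_\infty-v$ entered through $e$. At all times its vertices are cyclically consecutive, so its closure is an arc. We call this arc a \emph{tile} and write $M_v(e)$ for its length. By the Glivenko--Cantelli theorem, $M_v(e)$ is the almost sure limit of $M_{v,n}(e)$, the proportion of vertices of $T_n$ in the branch. For a set $A$ of edges at $v$, put $M_v(A)=\sum_{f\in A}M_v(f)$.

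The edges on one side of $v$ appear in decreasing order of length. The tiles of the children after the $j$th on that side lie between $v$ and the $j$th child. Lemma~\ref{lem:decay} therefore gives the following covering property.
\begin{enumerate}
\item[($*$)] A set $A$ of edges at $v$ meets the parent edge and the first $j$ child edges on each side in one of at most $2\cdot4^j$ ways. This intersection determines $M_v(A)$ up to an error $e^{-2j+o(j)}$.
\end{enumerate}

Now let $J$ be the arc between two cyclically consecutive vertices of $T_t$, where $t\geq2$. Each later point in $J$ descends, through points of $J$, from one of its two ends. A single \emph{cut point} $\zeta_J$ separates the two kinds. Let $\mathcal G_J$ be the $\sigma$-field recording the whole process except the positions of the points that land in $J$ after time $t$.

\begin{lem}\label{lem:cut}
Given $\mathcal G_J$, the point $\zeta_J$ has a density. For several distinct arcs at time $t$, the cut points have a joint density given everything except the positions of the later points in those arcs.
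\end{lem}

\begin{proof}
Distinct arcs evolve independently, and each cut point depends only on the sequence of points in its own arc. Rescale $J$ to $(0,1)$, and let $U$ be its first point. Then $\zeta_J=U+(1-U)\zeta'$ if $U<1/2$, and $\zeta_J=U\zeta'$ otherwise, where $\zeta'$ is a copy of $\zeta_J$ independent of $U$. Both ends almost surely acquire children, so $0<\zeta'<1$. Given $\zeta'$, the cut point is thus a piecewise linear function of $U$ with nonzero slopes.
\end{proof}

\subsection{The edge lengths determine the sides}
A \emph{coloring} gives every edge one of two colors at each of its endpoints. It is \emph{correct} on a set of edges if, whenever two of them meet, they have the same color at the common vertex exactly when they leave it on the same side. Given a coloring, let $A_v(e)$ be the set of edges at $v$ that are shorter than $e$ and have the same color as $e$ at $v$.

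For an edge $e=uv$, the tiles of the other edges at $u$ and $v$ have disjoint interiors, cover $\T^1\setminus\{u,v\}$, and accumulate only at $u$ and $v$. Those inside the arc of $e$ come from the edges that are shorter than $e$ and on the same side. Hence a correct coloring satisfies
\begin{equation}\label{eq:length}
|e|=M_u(A_u(e))+M_v(A_v(e))\qquad\text{for every edge }e=uv .
\end{equation}

\begin{prop}\label{prop:unique}
Almost surely, every coloring of $T_\infty$ that satisfies \eqref{eq:length} is correct.
\end{prop}

There are uncountably many colorings, so Lemma~\ref{lem:cut} alone is not enough. Call a set of edges at $v$ \emph{tame} if, on each side, it contains finitely many edges or all but finitely many. There are only countably many tame sets.

\begin{claim}\label{claim:tame}
Almost surely, the following holds for every edge $e=uv$. Let $A$ and $B$ be sets of edges other than $e$ at $u$ and $v$ respectively, with $A$ tame. If $M_u(A)+M_v(B)=|e|$, then $A$ and $B$ select exactly the tiles inside the arc of $e$.
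\end{claim}

\begin{proof}
Suppose first that any two adjacent tiles are both selected or both unselected. Then on each of the two arcs between $u$ and $v$, all tiles or none are selected. As $0<|e|<1/2$, the conclusion follows.

Otherwise, exactly one of some two adjacent tiles is selected. Their common endpoint is $\zeta_J$, for some time $t$ and some arc $J$ with one end in each of the two branches. There are countably many choices of $e,A,t,J$ and of the selected tile, so we fix them. The edge lengths at $u$ and $v$, and the parts of the tiles outside $J$, are $\mathcal G_J$-measurable. Let $B$ range over all sets consistent with our choices. By $(*)$, the equation confines $\zeta_J$ to a $\mathcal G_J$-measurable union of $O(4^j)$ intervals of length $e^{-2j+o(j)}$, for every $j$. Since $4<e^2$, it confines $\zeta_J$ to a null set. By Lemma~\ref{lem:cut}, this has probability zero.
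\end{proof}

\begin{claim}\label{claim:three}
Almost surely, for every solution of \eqref{eq:length} and every $v$, at most two children $c$ of $v$ have a set $A_c(vc)$ that is not tame.
\end{claim}

\begin{proof}
Suppose $c_1,c_2,c_3$ are three such children. Each $A_{c_i}(vc_i)$ contains exactly one of some two consecutive child edges on one side of $c_i$. For large $t$, the corresponding tiles meet at a cut point $\zeta_{J_i}$, where both ends of $J_i$ are proper descendants of $c_i$. Fix the countably many choices made so far, and condition on everything except the positions of the later points in $J_1,J_2,J_3$.

The three cut points do not affect the tiles at $v$, and $\zeta_{J_i}$ does not affect the tiles at the other two children. So the equation for $vc_i$ determines $\zeta_{J_i}$ from a color class at $v$ and the set $A_{c_i}(vc_i)$. The three equations involve four sets in all. By $(*)$, they confine $(\zeta_{J_1},\zeta_{J_2},\zeta_{J_3})$ to $O(4^{4j})$ cubes of side $e^{-2j+o(j)}$, determined by the conditioning. Since $4^4<e^6$, the total volume tends to zero. Lemma~\ref{lem:cut} again gives probability zero.
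\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Take a solution and a vertex $v$. By Claim~\ref{claim:three}, some child edge $e=vc$ has $A_c(e)$ tame. By Claim~\ref{claim:tame}, an edge at $v$ shorter than $e$ has the color of $e$ exactly when it is on the side of $e$. All but finitely many edges at $v$ are shorter than $e$, so $A_v(f)$ is tame for every $f$ at $v$. This holds for every $v$, so Claim~\ref{claim:tame} applies to every edge. Applying it to the longer of two edges that meet shows that the coloring is correct on that pair.
\end{proof}

\subsection{Algorithm and upper bound on the confidence set size}
Keep $h,\delta,k$ from Section~\ref{sec:one}. Let $E_n$ consist of the $\lfloor(\log n)/4\rfloor$ longest edges of $T_n$. For a coloring of $E_n$ and $e=uv\in E_n$, define
\[
s(e)=\sum_{w\in\{u,v\}}\ \sum_{f\in A_w(e)}M_{w,n}(f),\qquad
s'(e)=\sum_{w\in\{u,v\}}\ \sum_{f\ni w,\ f\notin E_n}M_{w,n}(f),
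\]
where $A_w(e)$ is now a subset of $E_n$. The coloring is \emph{accepted} if
\[
s(e)-n^{-1/3}\le|e|\le s(e)+s'(e)+n^{-1/3}\qquad\text{for all }e\in E_n .
\]

\begin{alg}\label{alg:metric}
If either step below is impossible, return the empty set.

\noindent\textbf{Step 1: Recovering the sides.} Try all colorings of $E_n$ and take an accepted one.

\noindent\textbf{Step 2: Tracing the spine.} From each end of the longest edge, walk $k+h$ steps. On reaching a vertex along $e$, leave along the longest edge of $E_n$ whose color there differs from that of $e$. Apply Algorithm~\ref{alg:one} to the resulting path, calling an edge heavy if its length is at least $\delta$.
\end{alg}

\begin{lem}\label{lem:recover}
Almost surely, for every $m$ and all sufficiently large $n$, an accepted coloring exists and every accepted coloring is correct on $T_m$.
\end{lem}

\begin{proof}
For a correct coloring, the proportion of vertices in the arc of $e$ lies between $s(e)$ and $s(e)+s'(e)$. By the Dvoretzky--Kiefer--Wolfowitz inequality and the Borel--Cantelli lemma, for large $n$ the proportion in every arc is within $n^{-1/3}$ of its length. So correct colorings are eventually accepted.

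Edge lengths in $T_\infty$ tend to zero, so each fixed edge eventually lies in $E_n$. Suppose that for infinitely many $n$ some accepted coloring is incorrect on $T_m$. A subsequence of these converges pointwise to a coloring of $T_\infty$ that is incorrect on $T_m$. For each $v$, Scheff\'e's lemma gives $\sum_f|M_{v,n}(f)-M_v(f)|\to0$. Hence $s'(e)\to0$ for each fixed $e$, and the limit coloring satisfies \eqref{eq:length}. This contradicts Proposition~\ref{prop:unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}(b)]
\textsc{Correctness.} The longest edge of $T_\infty$ is a spine edge, because every other edge lies under a spine edge. At a spine vertex, the spine edge on each side is the first edge on that side, and hence the longest. By Lemma~\ref{lem:recover}, for large $n$ Step~2 follows the spine of $T_\infty$.

Define $\mathcal E_\infty$ in the same way as $\mathcal E_n$, with heavy meaning length at least $\delta$. The ratio $w_i/n$ converges to the length of the $i$th spine edge, which almost surely differs from $\delta$. So if $\mathcal E_\infty$ fails, then $\mathcal E_n$ fails for all large $n$. Fatou's lemma gives $\P(\mathcal E_\infty)\ge1-\e$. On $\mathcal E_\infty$, the longest edge is among the first $k$ spine edges. The traced path then contains every spine vertex within distance $h$ of a heavy edge, and the root is returned.

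\textsc{Confidence set size.} This is at most $K_1(\e)$ by construction.

\textsc{Runtime.} The set $E_n$ and all branch sizes can be computed in $O(n)$ time. There are at most $4^{(\log n)/4}\le\sqrt n$ colorings, each tested in polylogarithmic time. Step~2 uses only edges of $E_n$.
\end{proof}

\section{Embedded root finding in higher dimensions}\label{sec:high}

\subsection{Structural information}
Suppose that $uv$ and $vw$ are edges and that $uv$ is the longest side of the triangle $uvw$. Then $w$ arrived after both $u$ and $v$, since otherwise the later of these two would not have attached to the other. So $w$ is a child of $v$. Following \cite{BMMS}, we call the vertices in the component of $T_n-v$ containing $w$ \emph{covered}. The remaining vertices form a subtree $\U_n$. It contains the root and is determined by the embedded unlabeled tree. Put $\gamma=5^d$.

\begin{lem}\label{lem:cones}
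The tree $\U_n$ has maximum degree at most $\gamma$. Also, for each $p\in X$, at most $\gamma\ell$ points $y$ have $\rk(y,p)\le\ell$.
\end{lem}

\begin{proof}
By comparing volumes, the unit sphere has a $1/2$-net with at most $5^d$ points. So the directions split into $\gamma$ classes, within each of which all angles are at most $\pi/3$. Classify each $y\ne p$ by the direction of a shortest displacement from $p$ to $y$. If $y,y'$ are in the same class and $|y'-p|<|y-p|$, the law of cosines gives $|y-y'|<|y-p|$. This remains true on the torus, where the left side can only be smaller.

If both points are adjacent to $p$, then $y'$ is covered, which proves the first claim. The $i$th closest point $y$ to $p$ in a class has $\rk(y,p)\ge i$, which proves the second.
\end{proof}

\subsection{Upper bound on the confidence set size}
For $d>L$, we use Lemma~\ref{lem:warm}. For $d\le L$, set
\[
k=\lceil\sqrt{L/d}\,\rceil,\qquad\alpha=\frac{(\e/2)^{1/k}}{8k\gamma},
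\]
and define $\ell$, $N$ and long edges as in Section~\ref{sec:warm}.

\begin{alg}\label{alg:high}
If there are more than $N$ long edges, return the empty set. Otherwise, return the vertices of $\U_n$ within graph distance $k$ of an endpoint of a long edge.
\end{alg}

\begin{proof}[Proof of Theorem~\ref{thm:two}(a)]
\textsc{Correctness.} Let $2\le t\le k+1$. If the edge created by $x_t$ is not long, then some earlier point $p$ has $\rk(x_t,p)\le\ell$ or $\rk(p,x_t)\le\ell$. Recall that $n>1/\alpha\ge2k$. By Lemma~\ref{lem:cones}, this event has conditional probability at most
\[
\frac{k(\gamma+1)\ell}{n-k}\le8k\gamma\alpha=(\e/2)^{1/k}
\]
given the past. So with probability at least $1-\e/2$, one of the first $k$ edges is long, and the root is within distance $k$ of it. By Lemma~\ref{lem:long}, the total error is at most $\e$.

\textsc{Confidence set size.} A vertex of $\U_n$ within distance $k$ of $y$ is also within distance $k$ of the vertex of $\U_n$ closest to $y$ in the tree. Hence $|H|\le2N(\gamma+1)^k$, and
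\[
\log\big(2N(\gamma+1)^k\big)=O(L/k+dk+\log L)=O(\sqrt{dL}).
\]

\textsc{Runtime.} Computing $2(n-1)$ ranks and examining all pairs of adjacent edges takes $O(dn^2)$ time. Removing the at most $n-1$ covered branches and running a breadth-first search takes $O(n^2)$ time.
\end{proof}

\subsection{Lower bound on the confidence set size}
Both constructions below use the same way of changing the root.

\begin{defn}
Let $v_0,\dots,v_j=x$ be the path from the root to $x$. We call $x$ \emph{reversible} if:
\begin{enumerate}
\item[(R1)] for each $i<j$, the closest point to $v_i$ among $v_{i+1},\dots,v_j$ is $v_{i+1}$;
\item[(R2)] each vertex $y$ off the path is closer to its parent than to any path vertex that arrives after $y$.
\end{enumerate}
Let $N_h$ be the number of reversible vertices of depth at most $h$ in $T_m$, and let $N_\infty$ count all reversible vertices of $T_m$.
\end{defn}

\begin{lem}\label{lem:reverse}
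For every diffuse $\mu$ and all integers $m,h,K\ge1$,
\begin{equation}\label{eq:reverse}
\err(\mu,m,K)\ge m^{-h}\,\E(N_h-K)_+ .
\end{equation}
\end{lem}

\begin{proof}
Fix the point set and a rule. Given an ordering $\sigma$ and a reversible vertex $x$, let $\sigma^x$ list $v_j,\dots,v_0$ first, and then the other points in their original order. By (R1) and (R2), $\sigma^x$ gives the same unlabeled tree as $\sigma$, now with root $x$.

For each $\sigma$, the rule omits at least $(N_h-K)_+$ reversible vertices $x$ of depth at most $h$, and it fails on each resulting $\sigma^x$. The pair $(\sigma,x)$ is determined by $\sigma^x$ and the set of positions of $v_1,\dots,v_j$ in $\sigma$. This is a subset of $\{2,\dots,m\}$ of size at most $h$. So each failing ordering is counted at most $m^h$ times.
\end{proof}

We also need the following depth estimate. Its proof is the familiar observation that arrival times along an ancestral line behave as in uniform attachment (compare \cite{Huang,LM}).

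\begin{lem}\label{lem:depth}
If $h\ge6(1+\log m)$, then $\E N_h\ge\E N_\infty-1$.
\end{lem}

\begin{proof}
Fix the point set and reveal its order from last to first. Once $x_t,\dots,x_m$ are known, the parent of $x_t$ is a known point, and its arrival time is uniform on $\{1,\dots,t-1\}$. Iterating, $x_1,x_{t_1},\dots,x_{t_j}$ is a path with probability $\prod_i(t_i-1)^{-1}$ whenever $1<t_1<\dots<t_j$. The expected number of vertices of depth $j$ is therefore at most $(1+\log m)^j/j!$. For $j>h$ this is at most $(e/6)^j$, and these bounds sum to less than one.
\end{proof}

We build our distributions in Euclidean space. After rescaling, they fit isometrically into $\T^d$.

\medskip
\noindent\textbf{The planar construction.}
Let $\lambda=1/100$. For words $u$ over $\{+,-\}$, define complex numbers by $z_\varnothing=0$, $\theta_\varnothing=1$ and
\[
\theta_{u\pm}=e^{\pm i\pi/3}\theta_u,\qquad z_{u\pm}=z_u+\lambda^{|u|}\theta_{u\pm}.
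\]
Let $I_u$ be the segment from $z_u$ to $z_u+\lambda^{|u|+1}\theta_u$, oriented by $\theta_u$. Let $Q_u$ be the union of the segments $I_w$ over all words $w$ beginning with $u$. For a small constant $\rho\le1/4$, let $\mu$ spread mass $(1-2\rho)\rho^{|u|}$ uniformly over each $I_u$. Then $\mu$ is diffuse and $\mu(Q_u)=\rho^{|u|}$.

Write $s=\lambda^{|u|}$. The set $Q_{u\pm}$ lies within $0.02s$ of $z_{u\pm}$, which gives the following facts.
\begin{enumerate}
\item[(G1)] The diameters of $I_u$ and $Q_{u\pm}$ are at most $0.04s$. Distances between $I_u$ and $Q_{u\pm}$ lie in $[0.97s,1.03s]$. Distances between $Q_{u+}$ and $Q_{u-}$ exceed $1.6s$. Consequently, distances between $Q_u$ and $Q_\varnothing\setminus Q_u$ are at least $97s$.
\item[(G2)] Moving forward along $I_u$ decreases the distance to every point of $Q_{u\pm}$.
\item[(G3)] Let $u'\in\{u+,u-\}$, $p\in I_u$ and $y\in I_{u'}$. If $y'$ is ahead of $y$ on $I_{u'}$, or lies in $Q_{u'+}\cup Q_{u'-}$, then $|y'-p|>|y-p|$.
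\end{enumerate}
For (G3), the vectors $y-p$ and $y'-y$ make angles less than $1^\circ$ and $62^\circ$ with $\theta_{u'}$, so their inner product is positive.

\begin{lem}\label{lem:plane}
If $\rho$ is a sufficiently small constant, $k\ge1$ and $m=\lceil k\rho^{-k}\rceil$, then $\E N_\infty\ge\frac12(4/3)^k-1$.
\end{lem}

\begin{proof}
Take an infinite sample. A \emph{record} of $I_u$ is a point that is ahead of all earlier points of $I_u$. Fix a word $w$ of length $k$. For each proper prefix $u$ of $w$, let $u'$ be the next prefix and $u''$ the other one-letter extension of $u$. Let $F_w$ be the event that:
\begin{itemize}
\item for each prefix $u$, the first point in $Q_u$ lies in $I_u$;
\item for each proper prefix $u$, no record of $I_u$ arrives after the first point in $Q_{u''}$ and before the first point in $Q_{u'}$.
\end{itemize}

\textsc{Probability.} The conditions at a proper prefix $u$ depend only on the subsequence of points in $Q_u$, with each point of $Q_{u\pm}$ replaced by the symbol $\pm$. They are therefore independent of the conditions at longer prefixes. Thus $\P(F_w)=(1-2\rho)p^k$ for some $p=p(\rho)$.

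With probability $1/2$, the set $Q_{u'}$ is hit before $Q_{u''}$, and the second condition holds trivially. Otherwise, let $Y_1$ count the points of $I_u$ before the first hit of $Q_{u''}$, and let $Y_2$ count those between that hit and the first hit of $Q_{u'}$. Given these counts, with $Y_1\ge1$, the second condition has probability $Y_1/(Y_1+Y_2)$. As $\rho\to0$, the pair $(\rho Y_1,\rho Y_2)$ converges in law to independent exponential variables of rates $2$ and $1$. The limiting ratio exceeds $a$ with probability $(1-a)/(1+a)$, so
\[
p(\rho)\longrightarrow\frac12+\frac12\int_0^1\frac{1-a}{1+a}\,da=\log2>\frac23 .
\]
Fix $\rho$ with $p\ge2/3$.

\textsc{Reversibility.} Assume $F_w$, and let $x$ be the first point in $Q_w$. By (G1), each record of $I_u$ after the first attaches to the previous record. By (G1) and (G2), the first point in $Q_{u'}$ attaches to the current record of $I_u$. So the path to $x$ runs, for each proper prefix $u$ in turn, through the records of $I_u$ that precede the first point in $Q_{u'}$. Condition (R1) follows from (G1) and (G3).

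For (R2), let $y$ be a vertex off the path that arrives before $x$. Let $u$ be the longest prefix of $w$ with $y\in Q_u$. Then $u\ne w$, and there are three cases.
\begin{itemize}
\item If $y\in I_u$, then its parent is in $I_u$, so only later path vertices in $I_u$ matter. If there are any, then $y$ is not a record, and the current record lies between $y$ and all of them.
\item If $y$ is in $Q_{u''}$ but is not its first point, then its parent is within $0.04s$, and no path vertex is that close.
\item If $y$ is the first point in $Q_{u''}$, then its parent is within $1.03s$. All path vertices that close lie in $I_u$, and by the second condition they precede $y$.
\end{itemize}
Hence $x$ is reversible.

Finally, $x$ arrives after time $m$ with probability at most $\exp(-m\rho^k)\le e^{-k}$. Summing over $w$ gives $\E N_\infty\ge2^k(\frac12(2/3)^k-e^{-k})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(c)]
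For large $k$, take $m$ as in Lemma~\ref{lem:plane}, $h=\lceil6(1+\log m)\rceil$ and $K=\lfloor\frac12(4/3)^k\rfloor-3$. Lemmas~\ref{lem:depth} and~\ref{lem:plane} give $\E N_h-K\ge1$. So the right side of \eqref{eq:reverse} is at least $m^{-h}\ge e^{-C_1k^2}$ for an absolute constant $C_1$. This exceeds $\e$ when $k=\lfloor\sqrt{L/(2C_1)}\rfloor$, and Lemma~\ref{lem:mono} gives $K(\mu,\e)\ge e^{c\sqrt L}$.
\end{proof}

Question~3 of \cite{BMMS} asks whether every point set in a fixed dimension has, in random order, at most polylogarithmically many uncovered vertices on average.

\begin{cor}\label{cor:question}
There is $c>0$ such that, for every $d\ge2$ and infinitely many $m$, some set of $m$ points in $\T^d$ satisfies $\E|\U_m|\ge m^c$ in random order.
\end{cor}

\begin{proof}
A reversible vertex is the root of an ordering that gives the same tree, so it lies in $\U_m$. Apply Lemma~\ref{lem:plane} and choose a point set that does at least as well as the average.
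\end{proof}

\noindent\textbf{The high-dimensional construction.}
It remains to obtain the dependence on $d$.

\begin{lem}\label{lem:high}
There are absolute constants $R_0,C_2$ with the following property. For all integers $R\ge R_0$, $k\ge1$ and $d\ge C_2\log R$, there is a distribution with a density on $\T^d$ such that, for $m=R^{14k}$ and $K=\lfloor R^{k/2}\rfloor$,
\[
m^{-k}\,\E(N_k-K)_+\ge R^{-24k^2}.
\]
\end{lem}

\begin{proof}
Put $b=R^2$, and now let $\lambda=4/5$. Consider the tree of words of length at most $k$ over $b$ letters. The edge joining a word of length $j$ to its parent has \emph{level} $j$ and weight $\lambda^{2j}$. Let $D(u,w)$ be the total weight of the path between $u$ and $w$.

\textsc{Geometry.} We first find points $z_w\in\R^{d-1}$ such that $|z_u-z_w|^2$ is within $0.1\%$ of $D(u,w)$ for all $u,w$. Fix a large constant $q$, and then a small constant $\eta$. Greedily assign one of $b^{O(q)}$ labels to each edge, so that the edges of any path of length at most $2q$ have distinct labels. Assign unit vectors to the labels, with pairwise inner products at most $\eta$ in absolute value. By Hoeffding's inequality, normalized random sign vectors achieve this in dimension $O(q\eta^{-2}\log b)$. Let $z_w$ be the sum of the vectors along the path from $\varnothing$ to $w$, with the vector at level $j$ scaled by $\lambda^j$.

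Suppose $u\ne w$ have longest common prefix of length $j$. The terms of $z_u-z_w$ at levels at most $j+q$ have distinct labels. The squared norm of their sum is therefore within a factor $1\pm2q\eta$ of their total weight. The other terms have total length at most $10\lambda^{j+q+1}\le10\lambda^q\sqrt{D(u,w)}$. This gives the required accuracy.

Let $A_w$ and $B_w$ be the balls in $\R^d$ of radius $10^{-3}\lambda^{|w|}$ centered at $(z_w,0)$ and $(z_w,\sqrt{3/2}\,\lambda^{|w|})$. We call these balls \emph{clusters}. Distinct centers indexed by $u,w$ are at least $0.79\lambda^{\min\{|u|,|w|\}}$ apart. So each point is closer to all of its own cluster than to any other cluster. Moreover, squared distances between points of distinct clusters are within $1\%$ of
\begin{equation}\label{eq:model}
\begin{aligned}
\Delta(A_u,A_w)&=D(u,w),\\
\Delta(A_u,B_w)&=D(u,w)+\tfrac32\lambda^{2|w|},\\
\Delta(B_u,B_w)&=D(u,w)+\tfrac32(\lambda^{|u|}-\lambda^{|w|})^2 .
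\end{aligned}
\end{equation}
Every comparison below has ratio at least $16/15$, so we may compute with $\Delta$.

\textsc{The distribution.} Put $M=b^{4k}$. Let $\nu$ spread mass $M(2b)^{-|w|}$ uniformly over each $A_w$, and mass $R^{-|w|}$ uniformly over each $B_w$. The $A$-clusters have total mass at most $2M$, and the $B$-clusters at most $2R^k\le M$. Let $\mu$ be $\nu$ normalized. The event $G=\{x_1\in B_\varnothing\}$ has probability at least $1/(3M)$. Condition on $G$, place $x_1$ at time $0$, and let the other points arrive as a Poisson process of intensity $\nu(dx)\,dt$.

Fix a word $w$ of length $k$, with prefixes $w_0,\dots,w_k$. Let $F_w$ be the event that the following hold.
\begin{enumerate}
\item[(i)] Every $A$-cluster is hit by time $R^{-k}$. For each $j<k$, the first point to land in any $A_u$ with $u$ beginning with $w_j$ lands in $A_{w_j}$.
\item[(ii)] No point lands in a $B$-cluster during $(0,R^{-k}]$.
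\item[(iii)] For $0\le j\le k$, the cluster $B_{w_j}$ contains exactly one point $v_j$ at time $R^j$. Here $v_0=x_1$, and for $j\ge1$ the point $v_j$ arrives during $(R^{j-2},R^{j-1}]$.
\item[(iv)] For $1\le j<k$, no cluster $B_u$ with $u$ a child of $w_j$ is hit by time $R^{j-1}$.
\end{enumerate}

\textsc{Probability.} The $k$ ordering conditions in (i) are independent, as in Lemma~\ref{lem:plane}, and each has probability at least $1/2$. Some $A$-cluster is still empty at time $R^{-k}$ with probability at most $2b^k\exp(-b^k)\le2^{-k-1}$. So (i) has probability at least $2^{-k-1}$.

Conditions (ii)--(iv) are independent of (i). They concern a space-time region of total intensity at most $2+(k+1)+(k-1)$. They require this region to contain one point in each of $k$ disjoint windows, and no other point. Each window has intensity $R^{-j}(R^{j-1}-R^{j-2})\ge1/(2R)$. Hence
\begin{equation}\label{eq:Fw}
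\P(F_w\mid G)\ge2^{-k-1}(2R)^{-k}e^{-2k-2}\ge\tfrac1{15}(30R)^{-k}.
\end{equation}

\textsc{Reversibility.} Assume $F_w$. We first check that $v_j$ attaches to $v_{j-1}$. In units of $\lambda^{2j}$, formula \eqref{eq:model} gives these values of $\Delta$ from $B_{w_j}$:
\begin{center}
\begin{tabular}{ll}
to $B_u$, with $u$ a child of $w_j$ & $0.7$\\
to $B_{w_{j-1}}$ & $35/32$\\
to $B_u$, with $u$ a deeper descendant of $w_j$ & at least $1.24$\\
to any $A$-cluster & at least $1.5$\\
to any other $B$-cluster & at least $2$.
\end{tabular}
\end{center}
When $v_j$ arrives, the child clusters are empty by (iv), and $B_{w_{j-1}}$ contains only $v_{j-1}$ by (iii). So $v_0,\dots,v_k$ is the path from the root to $v_k$. The first and third rows give (R1).

For (R2), let $y$ be a vertex off the path. If $y$ is not the first point of its cluster, then its parent lies in that cluster and no later path vertex does. So assume that $y$ is the first point of its cluster.

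Suppose $y\in B_u$. Then $u$ is not a prefix of $w$. By (i) and (ii), $A_u$ is already occupied, and $\Delta(B_u,A_u)=\frac32\lambda^{2|u|}$. On the other hand, $D(u,w_i)\ge2\lambda^{2|u|}$ unless $w_i$ is the parent of $u$. In that case $v_i$ precedes $y$, by (iv) or because $i=0$.

Suppose $y\in A_u$. The function $g_j(i)=D(w_j,w_i)+\frac32\lambda^{2i}$ satisfies $g_j(i+1)-g_j(i)=0.1\lambda^{2i}$ for $i\ge j$. Hence $g_j(i)\ge1.5\lambda^{2j}$ for all $i$, and $g_j(i)\ge1.6\lambda^{2j}$ for $i>j$. There are three cases.
\begin{itemize}
\item If $u=\varnothing$, then $v_0$ is available at $\Delta=1.5$, while the later path vertices have $\Delta\ge1.6$.
\item If $u=w_j$ with $j\ge1$, then $A_{w_{j-1}}$ is occupied by (i), at $\Delta=\lambda^{2j}$. All path vertices have $\Delta\ge1.5\lambda^{2j}$.
\item Otherwise, let $w_j$ be the longest common prefix of $u$ and $w$. By (i), $A_{w_j}$ is occupied, at $\Delta=D(u,w_j)\le\frac{16}9\lambda^{2j}$. The vertex $v_i$ has $\Delta=D(u,w_j)+g_j(i)\ge D(u,w_j)+1.5\lambda^{2j}$.
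\end{itemize}
Thus $v_k$ is reversible and has depth $k$.

\textsc{Counting.} On $F_w$, the vertex $v_k$ arrives by time $R^k$. By Markov's inequality, $m$ or more Poisson points arrive by then with probability at most $3MR^k/m\le b^{-k}$. Summing \eqref{eq:Fw} over the $b^k$ words gives
\[
\E[N_k\mid G]\ge\tfrac1{15}(R/30)^k-1\ge R^{k/2}+1
\]
when $R_0$ is large. Therefore $m^{-k}\E(N_k-K)_+\ge m^{-k}/(3M)\ge R^{-24k^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(b)]
Let $d_0$ be a large absolute constant. For $d<d_0$, the planar construction gives the bound, since then $\Lambda=O(\sqrt L)$. For $d\ge d_0$, take
\[
R=\big\lfloor\exp(\min\{d/C_2,L/25\})\big\rfloor,\qquad
k=\big\lfloor\sqrt{L/(25\log R)}\big\rfloor\ge1 .
\]
Then $R\ge R_0$ and $R^{-24k^2}>\e$. Lemmas~\ref{lem:mono}, \ref{lem:reverse} and~\ref{lem:high} give
\[
\log K(\mu,\e)\ge\tfrac k2\log R\ge\tfrac1{20}\sqrt{L\log R}\ge c\Lambda .
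\]

In both cases we showed that the right side of \eqref{eq:reverse} strictly exceeds $\e$. Now $N_h$ is a bounded function of $(x_1,\dots,x_m)$ that is locally constant at generic configurations. The strict inequality therefore survives convolving $\mu$ with the heat kernel of $\T^d$ at a small enough time. This makes the density smooth and positive.
\end{proof}

\section{Conclusion and open questions}\label{sec:open}

On the circle, the optimal confidence set has size $(1+o(1))L/\log L$ for every diffuse distribution, and for uniform points the edge lengths suffice. In every dimension $d\ge2$, the worst-case size is $\exp(\Theta(\min\{\sqrt{dL},L\}))$. Two questions are not settled here.

\medskip
\noindent\textbf{Question 1.} What is the order of $K(\mu,\e)$ for the uniform distribution in each fixed dimension $d\ge2$, and in particular for $d=2$?

\smallskip
Question~1 of \cite{BMMS} asks for a polylogarithmic bound. Theorem~\ref{thm:two}(c) shows that a proof must use some property of the distribution. By Lemmas~\ref{lem:reverse} and~\ref{lem:depth}, such a bound would force the expected number of reversible vertices in $T_m$ to be $m^{o(1)}$.

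\medskip
\noindent\textbf{Question 2.} For uniform points on the circle, does the unlabeled graph alone determine the sides in the limit? If so, the size $(1+o(1))L/\log L$ might be attainable with no geometric information at all.

\end{document}
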